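\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\def\A{\mathcal A}
\def\K{\mathcal K}
\def\e{\epsilon}
\def\de{\mathrm d}

\title[Constant width and minimal area in an annulus]{Bodies of constant width with minimal area in a given annulus: uniqueness, stability and curved planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnesen's problem asks for the body of least area among those of given constant width and inradius. In the Euclidean plane Henrot and Lucardesi found a minimizer, a particular Reuleaux polygon, and left open whether there are others. We show that there are none, and that the area in excess of the minimum is at least a constant times the Hausdorff distance from the minimizer. This linear rate is optimal. The same proof solves the problem, with uniqueness and stability, on the sphere and in the hyperbolic plane.
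\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Blaschke \cite{Bla} and Lebesgue \cite{Le}, no plane body of constant width has smaller area than the Reuleaux triangle of the same width. The theorem was carried over to the sphere by Leichtweiss \cite{Lei}, see also Bezdek \cite{Bez}. In the hyperbolic plane it is due to Ara\'ujo \cite{Ar2} and Leichtweiss for piecewise smooth boundaries, and to B\"or\"oczky and Sagmeister \cite{BS} in general. The last paper also proves a sharp stability estimate in all three geometries. Recent variants treat ball convex bodies \cite{FS}, symmetry constraints \cite{FM}, and torsion and eigenvalues \cite{Bog}.

A finer question prescribes the inradius as well. The boundary is then confined to an annulus, since incircle and circumcircle are concentric and their radii add up to the width. Bonnesen conjectured that in the Euclidean plane the least area is attained by a certain Reuleaux polygon \cite{BF}. Mayer sketched an argument, and the conjecture was proved by Henrot and Lucardesi \cite{HL}, to whom we refer for the history. They work with Reuleaux polygons and conclude by density. This gives the minimal value, and uniqueness among polygons. As they point out, it does not exclude other minimizers. We know of no later work on this point, on stability for a prescribed inradius, or on the sharp bound in curved planes. The present paper settles these three questions.

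Let $\mathbb M$ be the hyperbolic plane, the Euclidean plane or the unit sphere, with curvature $\kappa=-1,0,1$. Accordingly, let $\sn t$ stand for $\sinh t$, $t$ or $\sin t$, and put
$$
\cs=\sn',\qquad \tn=\sn/\cs,\qquad V(t)=\int_0^t\sn .
$$
We write $d$ for the distance, $d_{\mathcal H}$ for the Hausdorff distance, $|K|$ for the area and $B(x,t)$ for closed disks. Fix $w>0$, with $w\le\pi/2$ on the sphere; larger widths are covered by Remark \ref{rem-polar}. A set $K\subset\mathbb M$ is a \emph{body of constant width} $w$ if $K=\bigcap_{x\in K}B(x,w)$. This agrees with the usual definitions, see \cite{De1,BS,Bez}. We study
$$
\A(r):=\inf\big\{|K|\ :\ K \text{ has constant width } w \text{ and inradius } r\big\}.
$$
For odd $m\ge3$ define $r_m<w/2$ by $\sn(w-r_m)\cos\frac{\pi}{2m}=\sn\frac w2$; it is the inradius of the regular Reuleaux $m$-gon. By Jung's theorem \cite{De2}, every set of diameter $w$ lies in a disk of radius $w-r_3$. Hence $r$ ranges over $[r_3,w/2]$, and only the disk has $r=w/2$.

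To describe the minimizer for $r_3\le r<w/2$, put $R=w-r$ and define $\ell\in(0,\pi/3]$, $n$ and $h\in(0,\ell]$ by
\begin{equation}\label{param}
\cos\frac\ell2=\frac{\sn(w/2)}{\sn R},\qquad n=\min\{m\text{ odd}:m\ell\ge\pi\},\qquad (n-2)\ell+2h=\pi .
\end{equation}
In polar coordinates about a point $O$, let $P_k=(R,\,h+(k-1)(\pi+\ell))$ for $1\le k\le n-1$. Let $P_0=(\rho_0^*,\pi)$, where $\rho_0^*\in(r,R]$ is determined by $d(P_0,P_1)=w$. We set
$$
\Omega(r):=\bigcap_{k=0}^{n-1}B(P_k,w).
$$
If $r=r_n$, this is the regular Reuleaux $n$-gon. Otherwise all its vertices except $P_0$ lie on the circumcircle. For $\kappa=0$ it is the polygon of \cite{HL}. Finally, for $0<t\le\ell$ let $\Phi(t)$ be the area of the triangle with a side $w$, opposite angle $\pi-t$, and a second side $R$.

\begin{theorem}[Uniqueness and stability]\label{thm}
Let $\kappa\in\{-1,0,1\}$ and $r_3\le r<w/2$. Then $\Omega(r)$ is a Reuleaux polygon of width $w$ and inradius $r$. There is $c=c(\kappa,w,r)>0$ such that every body $K$ of constant width $w$ and inradius at least $r$ satisfies
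\begin{equation}\label{main}
|K|\ \ge\ |\Omega(r)|+c\,\min_{\iota}d_{\mathcal H}\big(K,\iota\,\Omega(r)\big),
\end{equation}
where $\iota$ runs over the isometries of $\mathbb M$. In particular, $\Omega(r)$ is the only minimizer of $\A(r)$ up to isometry. Moreover,
\begin{equation}\label{value}
\A(r)=\pi V(w)-2\cs^2\!\big(\tfrac w2\big)\,\big[(n-2)\Phi(\ell)+2\Phi(h)\big].
\end{equation}
\end{theorem}

The distance in \eqref{main} cannot be replaced by a smaller power of it (Remark \ref{rem-sharp}). We do not compute $c$, and we do not claim that it is uniform in $r$. For $r=r_3$ the constraint on the inradius is void, and \eqref{main} is the stability theorem of \cite{BS}, without their explicit constant.

The theorem also solves the dual problem raised at the end of \cite{HL}, where the monotonicity of $\A$ is observed numerically.

\begin{proposition}[Monotonicity]\label{prop-mono}
The function $\A$ is continuous and strictly increasing on $[r_3,w/2]$. For $r<w/2$, among the bodies of constant width $w$ and area $\A(r)$, the inradius is maximized by $\Omega(r)$ and its congruent copies only.
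\end{proposition}

The paper is organized as follows. In Section \ref{sec-prel} we encode a body by one function, write the area as a variational integral, and extend Blaschke's deformations to $\mathbb M$. Support functions and control formulations have long been used for such problems, see \cite{Ha,Lei}. In Section \ref{sec-rigid} we show that $\Omega(r)$ is the only \emph{local} minimizer among Reuleaux polygons. Here the strategy is that of \cite{HL}, namely Blaschke deformations followed by convexity in the parameter $h$. The computations are replaced by a study of the triangles spanned by $O$ and the diameters, which works for every curvature. Section \ref{sec-proof} contains the main new step: a proof of \eqref{main} for all bodies near $\Omega(r)$, polygonal or not. The absence of other local minimizers then makes the estimate global.

\section{Preliminaries and Blaschke deformations}\label{sec-prel}

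From now on $r\in[r_3,w/2)$ and $O$ are fixed, and
$$
a:=w/2,\qquad \delta:=R-a=a-r .
$$
We have $R<w$. The letters $c,C$ denote positive constants depending only on $\kappa,w,r$. Let $\K$ be the class of bodies of constant width $w$ contained in $B(O,R)$. By the definition of constant width, $K\subset B(O,R)$ is equivalent to $B(O,r)\subset K$. Up to isometry, $\K$ is thus the class in Theorem \ref{thm}.

We use one standard property of such bodies, see \cite{De1} or \cite[Section 4]{BS}. For $w=\pi/2$ on the sphere it is immediate from the definition.
\begin{itemize}
\item[(N)] The body $K$ is convex. If $\nu$ is an outer unit normal at $x\in\partial K$, the segment of length $w$ issuing from $x$ in the direction $-\nu$ lies in $K$.
\end{itemize}
With $W(x,y):=V(x)+\cs x\,V(y)$, the cosine law for a triangle with sides $x,y,z$ and angle $\gamma$ opposite to $z$ reads
$$
V(z)=W(x,y)-\sn x\sn y\cos\gamma .
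$$
A circular sector of radius $t$ and angle $\gamma$ has area $V(t)\gamma$.

\subsection{Profiles and area}
Let $e_\phi=(\cos\phi,\sin\phi)$ and $e_\phi^\perp=e_{\phi+\pi/2}$. For a point $x$ with polar coordinates $(\rho,\psi)$, put $\Pi(x)=\sn\rho\;e_\psi\in\mathbb R^2$. The map $\Pi$ is a diffeomorphism near $B(O,R)$, and $\Pi^{-1}$ will denote its inverse there. Let $G_\phi$ be the geodesic through $O$ orthogonal to the direction $\phi$. The signed distance $s_\phi$ from $G_\phi$ is given by
$$
\sn s_\phi(x)=\Pi(x)\cdot e_\phi .
$$
It is $1$-Lipschitz, its gradient lines are the geodesics orthogonal to $G_\phi$, and $s_{\phi+\pi}=-s_\phi$. The \emph{profile} of $K\in\K$ is the function
$$
p(\phi):=\max_K s_\phi-a .
$$

\begin{lemma}\label{lem-profile}
The map $K\mapsto p$ is a bijection from $\K$ onto the set of functions $p\in C^{1,1}(\mathbb R)$ such that
\begin{equation}\label{class}
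p(\phi+\pi)=-p(\phi),\qquad |p|\le\delta,\qquad f_\pm''+f_\pm\ge0\ \text{ a.e., where } f_\pm:=\sn(a\pm p).
\end{equation}
The set $\Pi(K)$ is convex with support function $f_+$, and $d_{\mathcal H}(K,\tilde K)\le C\|p-\tilde p\|_\infty$.
\end{lemma}

\begin{proof}
Let $K\in\K$. Clearly $|p|\le\delta$. The oscillation of $s_\phi$ on $K$ is at most $w$. At a maximum point, $\nabla s_\phi$ is an outer normal, so by (N) the oscillation equals $w$. This is the first condition in \eqref{class}. The functions $f_+$ and $f_-=f_+(\cdot+\pi)$ are support functions of plane sets. They are therefore Lipschitz and satisfy $f_\pm''+f_\pm\ge0$ as distributions. Hence both $p$ and $-p$ are semiconvex, and $p\in C^{1,1}$.

Conversely, let $p$ satisfy \eqref{class}. Then $f_+$ is the support function of a convex set. Its image $K_p$ under $\Pi^{-1}$ lies between $B(O,r)$ and $B(O,R)$. Given $x\ne y$ in $K_p$, choose $G_\phi$ orthogonal to the geodesic $xy$. Then $d(x,y)=|s_\phi(x)-s_\phi(y)|\le w$. If $z$ is within distance $w$ of every point of $K_p$, then $z\in B(O,R)$ and $s_\phi(z)\le w+\min_{K_p}s_\phi=a+p(\phi)$ for all $\phi$, so $z\in K_p$. Thus $K_p\in\K$.

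A body $K$ with profile $p$ is contained in $K_p$, and nested bodies of the same constant width coincide. The last assertion holds because $\Pi^{-1}$ is Lipschitz on $\Pi(B(O,R))$.
\end{proof}

We identify bodies with their profiles and give $\K$ the uniform norm. Note that
\begin{equation}\label{ode}
f_\pm''+f_\pm=\pm\cs(a\pm p)\,p''+(1-\kappa p'^2)\sn(a\pm p).
\end{equation}
The inequality $f_+^2+f_+'^2\le\sn^2R$ shows that $p'$ is bounded and $1-\kappa p'^2\ge c$. By \eqref{ode}, $|p''|\le C$. So $\K$ is compact, and convergence in $\K$ implies convergence in $C^1$.

Define $q$ by $\sn q=p'$, and let
$$
\Xi(\phi,s,q):=\Pi^{-1}\big(\sn s\;e_\phi+\cs s\,\sn q\;e_\phi^\perp\big).
$$
This point is reached from $O$ by going a distance $q$ along $G_\phi$ and then a distance $s$ orthogonally to it. Its distance $\rho$ from $O$ satisfies $V(\rho)=W(s,q)$. Since $f_+e_\phi+f_+'e_\phi^\perp$ is the support point of $\Pi(K)$, the maximum and minimum points of $s_\phi$ on $K$ are
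\begin{equation}\label{X}
X_\pm(\phi)=\Xi\big(\phi,\,p(\phi)\pm a,\,q(\phi)\big).
\end{equation}
They are the ends of a diameter of $K$, with midpoint $M(\phi)=\Xi(\phi,p,q)$.

With $v=\sn q$, we introduce two functions, both even in each variable:
$$
\omega(p,v):=\frac{V(a)-W(p,q)}{\cs a},\qquad L(p,v):=\omega(p,v)+\frac{\cs p}{\cs a}\,q\,v .
$$
Differentiation gives $\partial_vL=q\cs p/\cs a$, so that
\begin{equation}\label{legendre}
L-v\,\partial_vL=\omega .
\end{equation}
For $\kappa=0$ one has $L=\frac12(a^2+v^2-p^2)$.

\begin{lemma}\label{lem-area}
Let $p\in C^{1,1}([t,\tilde t\,])$ satisfy $p'(t)=p'(\tilde t\,)=0$, and suppose that \eqref{X} defines two curves in $B(O,R)$. The signed areas swept by the segments $OX_+$ and $OX_-$ add up to
$$
V(w)(\tilde t-t)-2\cs^2a\int_t^{\tilde t}L(p,p')\,\de\phi .
$$
In particular, every $K\in\K$ satisfies
\begin{equation}\label{area}
|K|=\pi V(w)-2\cs^2a\;J(p),\qquad J(p):=\int_0^\pi L(p,p')\,\de\phi .
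\end{equation}
\end{lemma}

\begin{proof}
In the chart $y=\Pi(x)$ the area form is $\de y_1\wedge\de y_2/\cs\rho$. For $x=\Xi(\phi,s,q)$ we have $\cs\rho=\cs s\cs q$ and
$$
\de y_1\wedge\de y_2=\cs^2s\,\cs q\;\de s\wedge\de q+\tfrac12\,\de|y|^2\wedge\de\phi .
$$
So the pull-back of the area form by $\Xi$ is the differential of $\sn s\,\de q+W(s,q)\,\de\phi$. Apply Stokes' formula to the map $(\tau,\phi)\mapsto(\phi,\tau(p\pm a),\tau q)$ on $[0,1]\times[t,\tilde t\,]$. Only the side $\tau=1$ contributes. Hence $OX_\pm$ sweeps the area
$$
\int_t^{\tilde t}\big[\sn(p\pm a)\,q'+W(p\pm a,q)\big]\de\phi .
$$
The two integrands add up to $2\cs a\,\sn p\;q'+2V(a)+2\cs a\,W(p,q)$. Integrating the first term by parts and using $2V(a)(1+\cs a)=V(w)$ gives the claim. For \eqref{area}, take a critical point $t$ of $p$ and $\tilde t=t+\pi$.
\end{proof}

\subsection{Reuleaux polygons}
Suppose that $f_\pm''+f_\pm=0$ on an interval, for one choice of the sign. Then $X_\pm$ is a fixed point $P$, we have $p=s_\phi(P)\mp a$, and $X_\mp$ runs along the circle of radius $w$ about $P$. By \eqref{ode}, $\pm p''<0$ there, and the other differential inequality in \eqref{class} holds automatically.

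The Reuleaux polygons in $\K$ are the bodies for which $[0,\pi]$ splits into finitely many intervals of these two types. Translation by $\pi$ exchanges the types. Hence there are an odd number $m\ge3$, vertices $P_k=P_{k+m}$ and increasing angles $\phi_k$ with $\phi_{k+m}=\phi_k+\pi$, such that
\begin{equation}\label{polygon}
p(\phi)=s_\phi(P_k)+(-1)^ka\qquad\text{on } I_k:=[\phi_{k-1},\phi_k].
\end{equation}
The function $p$ is strictly convex on $I_k$ for even $k$ and strictly concave for odd $k$. The segment $P_kP_{k+1}$, which we call an \emph{edge}, has length $w$ and is orthogonal to $G_{\phi_k}$. The boundary of $K=\bigcap_kB(P_k,w)$ consists of the arcs centered at $P_k$ from $P_{k-1}$ to $P_{k+1}$, and the vertices lie on it in the cyclic order
\begin{equation}\label{order}
P_0,\ P_2,\ \dots,\ P_{m-1},\ P_1,\ P_3,\ \dots,\ P_{m-2}.
\end{equation}
We write $\theta_k\in(0,\pi)$ for the angle $P_{k-1}P_kP_{k+1}$. A vertex is \emph{free} if $d(O,P_k)<R$.

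If the vertices are moved slightly within $B(O,R)$, keeping all edges of length $w$, we get again a Reuleaux polygon in $\K$. Indeed, the angles $\phi_k$ move slightly and stay ordered. The function $(-1)^k(s_\phi(P_{k+1})-s_\phi(P_k))$ attains its maximum $w$ at $\phi_k$, so the pieces in \eqref{polygon} match to first order. The maximum of $p$ is attained on a concave piece, where $p\le R-a$.

Let $\mathcal P_m\subset\K$ be the set of Reuleaux polygons with at most $m$ vertices. Passing to the limit in \eqref{polygon} shows that $\mathcal P_m$ is compact. Approximation by Reuleaux polygons goes back to Blaschke; we need a version that respects the annulus.

\begin{lemma}\label{lem-dense}
The union of the sets $\mathcal P_m$ is dense in $\K$.
\end{lemma}

\begin{proof}
Let $K\in\K$, and cut $[0,\pi]$ into intervals of length at most $\e$. Each of them, or its translate by $\pi$, is an interval $[\psi_0,\psi_1]$ with $p(\psi_0)\le0$. Put
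$$
Y_i=X_-(\psi_i),\qquad D=B(Y_0,w)\cap B(Y_1,w)\supset K,\qquad \hat p(\phi)=\max_Ds_\phi-a .
$$
Then $p\le\hat p\le\min_is_\phi(Y_i)+a$. Hence $\hat p=p$ at $\psi_0$ and $\psi_1$, and $\hat p\le p(\psi_0)+C\e$ near $[\psi_0,\psi_1]$. For small $\e$ we get $|\hat p|\le\delta$ and $|\hat p-p|\le C\e$ there.

For these $\phi$, the function $s_\phi$ has a single maximum point on $D$. For $\kappa\le0$ this is because $\Pi$ maps disks onto ellipses. For $\kappa=1$ it is the point of the convex set $D$ nearest to a pole of $G_\phi$, at distance less than $\pi/2$. So $\hat p$ is $C^1$, and $\hat p\ge p$ gives $\hat p'=p'$ at $\psi_0$ and $\psi_1$.

If the maximum point is a corner $Z$ of $D$, then $\hat p=s_\phi(Z)-a$. Otherwise $\nabla s_\phi$ is normal at that point to one of the two circles, and $\hat p=s_\phi(Y_i)+a$. These are at most four analytic functions, so $[\psi_0,\psi_1]$ splits into finitely many intervals of the two types above. Replace $p$ by $\hat p$ on each $[\psi_0,\psi_1]$ and extend antiperiodically. By Lemma \ref{lem-profile} the result is the profile of a Reuleaux polygon in $\K$.
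\end{proof}

\subsection{Blaschke deformations}
The Euclidean case of the next statement is in \cite{HL}, and the deformation comes from \cite{Bla}.

\begin{proposition}\label{prop-blaschke}
A Reuleaux polygon in $\K$ with $m\ge5$ vertices, two consecutive ones being free, is not a local minimizer of the area in $\mathcal P_m$.
\end{proposition}

\begin{proof}
Say that $P_1$ and $P_2$ are free. Move $P_1$ along the circle of radius $w$ about $P_0$. Let $P_2$ follow on the circle of radius $w$ about $P_3$, so that $d(P_1,P_2)=w$, and keep the other vertices fixed. Since $0<\theta_2<\pi$, this defines a smooth path in $\mathcal P_m$, in both directions. Let $u_k^\pm$ be the unit vector at $P_k$ pointing to $P_{k\pm1}$. The constraints give
$$
\langle\dot P_1,u_1^-\rangle=\langle\dot P_2,u_2^+\rangle=0,\qquad
\langle\dot P_1,u_1^+\rangle=-\langle\dot P_2,u_2^-\rangle=:\sigma .
$$
As $0<\theta_1<\pi$, we can orient the path so that $\sigma>0$.

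The point of the arc centered at $P_k$ which is seen from $P_k$ in the direction $u$ has normal velocity $\langle\dot P_k,u\rangle$. The integral of $u$ over the angle at $P_k$ is $\tan(\theta_k/2)(u_k^-+u_k^+)$. Therefore the derivative of the area is
\begin{equation}\label{dA}
\sigma\,\sn w\,\Big(\tan\frac{\theta_1}2-\tan\frac{\theta_2}2\Big).
\end{equation}
The vector $\dot P_1$ is orthogonal to the geodesic $P_0P_1$ and points to the side of $P_2$. By \eqref{order}, $P_3$ is on the other side. So $d(P_1,P_3)$ strictly increases, and with it $\theta_2$. Likewise $\dot P_2$ is orthogonal to $P_2P_3$ and points away from the side of $P_1$, hence to the side of $P_0$. So $d(P_0,P_2)$ and $\theta_1$ strictly decrease. The last factor in \eqref{dA} is thus strictly decreasing, and the area has no local minimum along the path.
\end{proof}

\section{Rigid shapes}\label{sec-rigid}

\begin{definition}
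A Reuleaux polygon is \emph{rigid} if it is a local minimizer of the area in some $\mathcal P_m$.
\end{definition}

This is more restrictive than the notion in \cite{HL}, where only Blaschke deformations are tested. We shall see that $\Omega(r)$ is the only candidate.

\subsection{Triangles}
Let $\rho,\tilde\rho\le R$ with $\rho+\tilde\rho>w$. Consider the triangle $OP\tilde P$ with $d(O,P)=\rho$, $d(O,\tilde P)=\tilde\rho$ and $d(P,\tilde P)=w$. Denote its area by $S(\rho,\tilde\rho)$, its angle at $O$ by $\pi-T(\rho,\tilde\rho)$, and its angles at $P,\tilde P$ by $\alpha,\tilde\alpha$. The last two are acute because $\rho,\tilde\rho<w$.

Move $P$ with unit speed along the circle about $\tilde P$, so that $\tilde\alpha$ increases at the rate $1/\sn w$. Then $\dot\rho=\sin\alpha$ and $\sn\rho\;\dot T=\cos\alpha$. Counting the areas swept by $\tilde PP$ and by $OP$, we get $\dot S=V(w)/\sn w-V(\rho)\dot T$. Since $V(w)/\sn w=\tn a$,
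\begin{equation}\label{partials}
\partial_\rho T=\frac{\cot\alpha}{\sn\rho},\qquad
\partial_\rho S=\frac{\tn a}{\sin\alpha}-V(\rho)\,\partial_\rho T,\qquad
\partial_\rho\tilde\alpha=\frac1{\sn w\,\sin\alpha}.
\end{equation}
In particular $t=T(\rho,R)$ increases from $0$ to $\ell$ as $\rho$ runs over $(r,R]$, and $\Phi(t)=S(\rho,R)$. In this triangle, let $\beta(t)$ be the angle at the vertex at distance $\rho$, and $\gamma(t)$ the angle at the vertex at distance $R$. By \eqref{partials},
\begin{equation}\label{dPhi}
\Phi'(t)=\frac{\tn a\,\sn\rho}{\cos\beta}-V(\rho).
\end{equation}
For $\kappa=0$, the two assertions below correspond to the concavity property and to the comparison of arc lengths proved in \cite{HL}.

\begin{proposition}\label{prop-convex}
The function $\Phi'$ is strictly increasing on $(0,\ell]$. Moreover, $2\beta(t)<\gamma(t)+\beta(\ell)$ for $0<t<\ell$.
\end{proposition}

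\begin{proof}
Differentiating the cosine law $V(R)=W(\rho,w)-\sn\rho\,\sn w\cos\beta$ gives
$$
\sn\rho\,\sin\beta\;\frac{\de\beta}{\de\rho}=\cs\rho\cos\beta-\frac{\sn\rho\,\cs w}{\sn w}.
$$
Put $y=\kappa\tn^2a\in(-1,1]$, so that $\tn a\,\cs w/\sn w=(1-y)/2$. Then
$$
\frac{\cos^2\beta}{\sn\rho}\,\frac{\de\Phi'}{\de\rho}=2\,\frac{\tn a}{\tn\rho}\cos\beta-\cos^2\beta-\frac{1-y}2 .
$$
Let $b=\tn a/\tn R=\cos\beta(\ell)$. The sine law $\sn w\sin\beta=\sn R\sin t$ shows that $b\le\cos\beta\le1$. Since also $\rho\le R$, the right-hand side is at least
$$
2b\cos\beta-\cos^2\beta-\frac{1-y}2\ \ge\ 2b-\frac{3-y}2 .
$$
From $\ell\le\pi/3$ we get $\sn^2R\le\frac43\sn^2a$, whence
$$
b^2=\frac{\tn^2a}{\sn^2R}-y\ \ge\ \frac34(1+y)-y=\frac{3-y}4 .
$$
As $0<3-y<4$, we conclude that $2b\ge\sqrt{3-y}>(3-y)/2$. This proves the first assertion.

By the sine law and \eqref{partials},
$$
\frac{\de}{\de t}(2\beta-\gamma)=\frac{2\sn R\cos t-\sn\rho}{\sn w\cos\beta},
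$$
which is positive for $t<\ell\le\pi/3$. At $t=\ell$ we have $2\beta-\gamma=\beta(\ell)$.
\end{proof}

\subsection{Branches}
Place the triangle so that $P=(\rho,\pi)$ and $\tilde P=(\tilde\rho,T)$ in polar coordinates. Since $\alpha$ and $\tilde\alpha$ are acute, the geodesic $G_{\bar\tau}$ is orthogonal to $P\tilde P$ for some $\bar\tau\in(0,T)$. The \emph{branch} $g=g_{\rho,\tilde\rho}$ is the function
$$
g(\tau)=s_\tau(P)+a\ \text{ on }[0,\bar\tau],\qquad g(\tau)=s_\tau(\tilde P)-a\ \text{ on }[\bar\tau,T].
$$
It is $C^{1,1}$ and increases from $a-\rho$ to $\tilde\rho-a$. Its derivative vanishes exactly at $0$ and $T$. The next lemma says, in the spirit of Kolmogorov's comparison theorem, that no profile travels between two extrema faster than a branch.

\begin{lemma}\label{lem-branch}
\emph{(i)} $\int_0^TL(g,g')\,\de\tau=S(\rho,\tilde\rho)$.

\emph{(ii)} Let $p\in\K$ have critical points $t<\tilde t$ with $p(t)=a-\rho\le p\le\tilde\rho-a=p(\tilde t\,)$ on $[t,\tilde t\,]$. Then $g^{-1}\circ p$ is $1$-Lipschitz on $[t,\tilde t\,]$.
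\end{lemma}

\begin{proof}
(i) Consider the curves \eqref{X} associated with $g$. The point $X_+$ runs along the circle of radius $w$ about $P$, from the ray $PO$ to $\tilde P$, and then stays at $\tilde P$. So $OX_+$ sweeps a circular sector minus the triangle, with area $V(w)\alpha-S$. Similarly $OX_-$ sweeps the area $V(w)\tilde\alpha-S$. By the Gauss--Bonnet formula, $\alpha+\tilde\alpha=T+\kappa S$, and $2-\kappa V(w)=2\cs^2a$. The total is therefore $V(w)T-2\cs^2a\,S$, and Lemma \ref{lem-area} gives the claim.

(ii) We have $\frac{\de}{\de\phi}|\Pi(X_\pm)|^2=2f_\pm'(f_\pm''+f_\pm)$. Start at a point of $[t,\tilde t\,]$ where $p'\ne0$, and move in the direction in which $p$ increases, up to the first critical point. Along the way $d(O,X_+)$ does not decrease, and at the end it equals $a+p\le\tilde\rho$. Moving in the other direction, we find likewise $d(O,X_-)\le\rho$. Hence, at the starting point,
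$$
W(a+p,q)\le V(\tilde\rho),\qquad W(a-p,q)\le V(\rho).
$$
At every point of the branch, one of these two inequalities is an equality. Since $W$ increases with $|q|$, we get $|p'|\le g'(g^{-1}(p))$. So the continuous function $g^{-1}\circ p$ has derivative in $[-1,1]$ wherever its value lies in $(0,T)$, and the claim follows.
\end{proof}

Let $(\rho_k)_{k\in\mathbb Z}$ have odd period $m$, with $\rho_k\le R$, $\rho_k+\rho_{k+1}>w$ and
\begin{equation}\label{chain}
\sum_{k=0}^{m-1}T(\rho_k,\rho_{k+1})=\pi .
\end{equation}
Put $t_0=0$, $t_{k+1}=t_k+T(\rho_k,\rho_{k+1})$ and
\begin{equation}\label{concat}
p(t_k+\tau)=(-1)^kg_{\rho_k,\rho_{k+1}}(\tau),\qquad 0\le\tau\le t_{k+1}-t_k .
\end{equation}
By Lemma \ref{lem-profile}, this is the profile of a Reuleaux polygon with $m$ vertices, at distances $\rho_k$ from $O$. By Lemma \ref{lem-branch}(i),
\begin{equation}\label{JS}
J(p)=\sum_{k=0}^{m-1}S(\rho_k,\rho_{k+1}).
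\end{equation}
The set $\Omega(r)$ corresponds to $m=n$ and to the sequence $(\rho_k^*)$ with $T(\rho_0^*,R)=h$ and $\rho_1^*=\dots=\rho_{n-1}^*=R$. We denote its profile by $p_*$ and its critical points by $t_k^*$. By \eqref{area} and \eqref{JS}, $|\Omega(r)|$ is the right-hand side of \eqref{value}.

The vertices $P_1,P_2,P_3$ of $\Omega(r)$ lie on $\partial B(O,R)$, with angular gaps $2\ell$, $\pi-\ell$, $\pi-\ell$. They surround $O$, so the circumradius of $\Omega(r)$ is $R$ and its inradius is $r$.

\begin{proposition}\label{prop-rigid}
Every rigid polygon is obtained from $\Omega(r)$ by a rotation about $O$.
\end{proposition}

\begin{proof}
Let the polygon have $m$ vertices, and put $\rho_k=d(O,P_k)$. If $m=3$, no vertex is free, because an equilateral triangle of side $w$ has circumradius $w-r_3\ge R$. If $m\ge5$, Proposition \ref{prop-blaschke} applies. In both cases every edge has an endpoint on $\partial B(O,R)$.

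Suppose that $\rho_k=R$. Replacing $k$ by $k+m$, we may take $k$ odd. At the polar angle of $P_k$ we have $p=\delta$ and $X_+=P_k$, so this angle lies in $I_k$ modulo $2\pi$. It is not an endpoint of $I_k$, because $p\le\delta$ and $p$ is strictly convex on $I_{k\pm1}$. Hence $(-1)^jp'(\phi_j)>0$ for $j=k-1,k$. By the previous paragraph, this inequality holds for every $j$.

Consequently $p$ has exactly one critical point $t_k$ in each $I_k$. There the diameter $X_-X_+$ passes through $O$, so $p(t_k)=(-1)^k(a-\rho_k)$. The vertex $P_k$ has polar angle $t_k$ for odd $k$ and $t_k+\pi$ for even $k$. Comparing with \eqref{polygon}, we see that after a rotation $p$ has the form \eqref{concat}.

A free vertex $P_k$ has both neighbors on $\partial B(O,R)$. Put $h_k=T(\rho_k,R)\in(0,\ell)$. The two edges at $P_k$ contribute $2h_k$ to \eqref{chain} and $2\Phi(h_k)$ to \eqref{JS}. If there were two free vertices $P_j$ and $P_k$, we could replace $(h_j,h_k)$ by $(h_j\pm\e,h_k\mp\e)$ and keep \eqref{chain}. Since $\Phi$ is strictly convex, one choice of sign would increase $J$ and so decrease the area.

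Thus at most one vertex is free, and \eqref{chain} reads $(m-2)\ell+2t=\pi$ with $t\in(0,\ell]$. By \eqref{param}, $m=n$ and $t=h$.
\end{proof}

\section{Proof of Theorem \ref{thm} and Proposition \ref{prop-mono}}\label{sec-proof}

For $p\in\K$, set $\Delta(p):=\min_t\|p(\cdot+t)-p_*\|_\infty$. We first prove the estimate near $\Omega(r)$.

\begin{theorem}\label{thm-local}
There are $\e_0,c>0$ such that $J(p)\le J(p_*)-c\,\Delta(p)$ for all $p\in\K$ with $\Delta(p)\le\e_0$.
\end{theorem}

The proof uses a Lagrange multiplier $\lambda$ for the constraint \eqref{chain}. For $n$-periodic sequences $\boldsymbol\rho$ near $\boldsymbol\rho^*=(\rho_k^*)$, consider the smooth function
$$
\mathcal G(\boldsymbol\rho):=\sum_{k=0}^{n-1}(S-\lambda T)(\rho_k,\rho_{k+1}).
$$
We call $k$ \emph{active} if $\rho_k^*=R$. All indices are active, except $k\equiv0$ when $h<\ell$.

\begin{lemma}\label{lem-mult}
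One can choose $\lambda$ so that
\begin{itemize}
\item[(i)] $\omega(p_*,p_*')<\lambda$ everywhere;
\item[(ii)] $\partial_k\mathcal G(\boldsymbol\rho^*)>0$ if $k$ is active, and $\partial_k\mathcal G(\boldsymbol\rho^*)=0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
By the cosine law, if a segment of length $w$ has an endpoint $P$ at distance $\rho$ from $O$ and makes the angle $\alpha$ with $PO$, then its midpoint $M$ satisfies
\begin{equation}\label{mid}
\frac{V(a)-V(d(O,M))}{\cs a}=\tn a\,\sn\rho\cos\alpha-V(\rho).
\end{equation}
For $M=M(\phi)$ the left-hand side is $\omega(p,p')$. In $\Omega(r)$, each $M(\phi)$ is at distance $a$ from a vertex, so $d(O,M(\phi))\ge|\rho_0^*-a|$. Using \eqref{mid} with $\alpha=0$, and then \eqref{dPhi}, we obtain
\begin{equation}\label{omega}
\omega(p_*,p_*')\le\tn a\,\sn\rho_0^*-V(\rho_0^*)<\Phi'(h).
\end{equation}

Let $\alpha_k^\pm$ be the angle $OP_kP_{k\pm1}$ in $\Omega(r)$, so that $\theta_k=\alpha_k^-+\alpha_k^+$. By \eqref{partials},
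$$
\partial_k\mathcal G(\boldsymbol\rho^*)=\frac{\cot\alpha_k^-+\cot\alpha_k^+}{\sn\rho_k^*}\,(\lambda_k-\lambda),\qquad
\lambda_k:=\tn a\,\sn\rho_k^*\,\frac{\sin\alpha_k^-+\sin\alpha_k^+}{\sin\theta_k}-V(\rho_k^*).
$$
Comparison with \eqref{dPhi} gives $\lambda_0=\Phi'(h)$. It also gives $\lambda_k=\Phi'(\ell)$ whenever $k-1$, $k$ and $k+1$ are active. If $h=\ell$, all the $\lambda_k$ equal $\Phi'(h)$, and any $\lambda$ slightly smaller than $\Phi'(h)$ will do.

If $h<\ell$, take $\lambda=\Phi'(h)$. Then (i) is \eqref{omega}, and $\lambda_k>\lambda$ for $2\le k\le n-2$ by Proposition \ref{prop-convex}. By symmetry, it remains to show that $\lambda_1>\lambda_0$. For either sign,
$$
\lambda_k=\big[\tn a\,\sn\rho_k^*\cos\alpha_k^\pm-V(\rho_k^*)\big]+\tn a\,\sn\rho_k^*\,\sin\alpha_k^\pm\,\tan\frac{\theta_k}2 .
$$
Use this at both ends of the edge $P_0P_1$. The two brackets agree by \eqref{mid}, and $\sn\rho_0^*\sin\alpha_0^+=\sn\rho_1^*\sin\alpha_1^-$ by the sine law. So $\lambda_1-\lambda_0$ has the sign of
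$$
\theta_1-\theta_0=\gamma(h)+\beta(\ell)-2\beta(h),
$$
which is positive by Proposition \ref{prop-convex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
After a rotation, $\Delta(p)=\|p-p_*\|_\infty$. All limits below are taken as this quantity tends to $0$, and they are uniform in $p$. Recall that then $p'\to p_*'$ uniformly.

\smallskip
\textit{Step 1. Cutting the profile.} Fix small disjoint closed neighborhoods of the points $t_k^*$. Let $t_k$ be a minimum point of $(-1)^kp$ in the $k$-th of them, chosen so that $t_{k+n}=t_k+\pi$. Put $\rho_k=a-(-1)^kp(t_k)\le R$. Since $(-1)^kp_*$ is strictly increasing on $[t_k^*,t_{k+1}^*]$, we have $t_k\to t_k^*$ and $\rho_k\to\rho_k^*$. For the same reason, when $\Delta(p)$ is small, the $t_k$ are critical points, and on $[t_k,t_{k+1}]$ the function $(-1)^kp$ is minimal at $t_k$ and maximal at $t_{k+1}$.

Write $g_k$, $T_k$, $S_k$ for the branch, angle and area associated with $(\rho_k,\rho_{k+1})$. Both $p$ and $-p$ belong to $\K$. By Lemma \ref{lem-branch}(ii), the function
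$$
\tau_k:=g_k^{-1}\circ\big((-1)^kp\big):[t_k,t_{k+1}]\to[0,T_k]
$$
is $1$-Lipschitz, and it goes from $0$ to $T_k$. Therefore
\begin{equation}\label{delay}
0\le\phi-t_k-\tau_k(\phi)\le\eta_k:=t_{k+1}-t_k-T_k,\qquad \sum_{k=0}^{n-1}(T_k+\eta_k)=\pi .
\end{equation}
In particular $\eta_k\to0$.

\smallskip
\textit{Step 2. The cost of the delays $\eta_k$.} On $[t_k,t_{k+1}]$ put $x=(-1)^kp=g_k(\tau_k)$ and $v=g_k'(\tau_k)$, so that $x'=\tau_k'v$ almost everywhere. By the mean value theorem there is $\xi$ between $x'$ and $v$ such that
$$
\tau_k'\,\big(L(x,v)-\lambda\big)-\big(L(x,x')-\lambda\big)=(1-\tau_k')\,\big[\lambda-L(x,v)+v\,\partial_vL(x,\xi)\big].
$$
By \eqref{delay} and the $C^1$ convergence of the branches, both $v$ and $x'$ tend uniformly to $(-1)^kp_*'$, and hence so does $\xi$. By \eqref{legendre}, the square bracket tends uniformly to $\lambda-\omega(p_*,p_*')$. So it is at least $c>0$, by Lemma \ref{lem-mult}(i).

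We integrate, using $1-\tau_k'\ge0$, the change of variable $\tau=\tau_k(\phi)$ and Lemma \ref{lem-branch}(i). This gives
$$
\int_{t_k}^{t_{k+1}}\big(L(p,p')-\lambda\big)\de\phi\le S_k-\lambda T_k-c\,\eta_k .
$$
Summing over $k$ and recalling that $\mathcal G(\boldsymbol\rho^*)=J(p_*)-\lambda\pi$, we get
\begin{equation}\label{step2}
J(p)-J(p_*)\le\mathcal G(\boldsymbol\rho)-\mathcal G(\boldsymbol\rho^*)-c\sum_k\eta_k .
\end{equation}

\smallskip
\textit{Step 3. The cost of moving the extrema.} With sums taken over one period, set
$$
E:=\sum_{k\text{ active}}(R-\rho_k)+\sum_k\eta_k ,
$$
so that $E\to0$. We claim that $|\boldsymbol\rho-\boldsymbol\rho^*|\le CE$. Only the coordinate $\rho_0$ needs an argument, and only when $h<\ell$. By \eqref{delay}, the sum $\sum_kT_k$ differs from its value $\pi$ at $\boldsymbol\rho^*$ by at most $E$. By \eqref{partials}, its partial derivative in $\rho_0$ is at least $c$ near $\boldsymbol\rho^*$. The claim follows.

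Taylor's formula, Lemma \ref{lem-mult}(ii) and \eqref{step2} now give
$$
J(p)-J(p_*)\le-cE+CE^2\le-\tfrac c2E .
$$

\smallskip
\textit{Step 4. $E$ controls the distance.} Extend the branches slightly beyond their intervals by the same formulas. In the uniform norm they depend on $(\rho,\tilde\rho)$ in a Lipschitz way, and so does $T$. For $0\le k<n$ and $\phi\in[t_k,t_{k+1}]$, Step 3 and \eqref{delay} then give
$$
\big|p(\phi)-p_*(t_k^*+\tau_k(\phi))\big|\le CE,\qquad \big|t_k^*+\tau_k(\phi)-(\phi-t_0)\big|\le CE .
$$
Since $p_*$ is Lipschitz, $\Delta(p)\le\|p(\cdot+t_0)-p_*\|_\infty\le CE$. Together with Step 3, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The inradius and the area of $\Omega(r)$ were found in Section \ref{sec-rigid}. By \eqref{area} and Lemma \ref{lem-profile}, it suffices to prove that $J(p)\le J(p_*)-c\,\Delta(p)$ on all of $\K$. Theorem \ref{thm-local} covers the case $\Delta(p)\le\e_0$.

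Let $p\in\mathcal P_m$ with $\Delta(p)>\e_0$, and let $\tilde p$ maximize $J$ on the compact set $\mathcal P_m\cap\{\Delta\ge\e_0\}$. If $\Delta(\tilde p)>\e_0$, then $\tilde p$ would be rigid, and Proposition \ref{prop-rigid} would give $\Delta(\tilde p)=0$. So $\Delta(\tilde p)=\e_0$, and Theorem \ref{thm-local} yields
$$
J(p)\le J(\tilde p)\le J(p_*)-c\,\e_0 .
$$
This bound does not depend on $m$. By Lemma \ref{lem-dense} and the continuity of $J$ and $\Delta$, it holds for every $p\in\K$ with $\Delta(p)>\e_0$. Since $\Delta\le2\delta$, the desired inequality follows with the constant $c\min\{1,\e_0/(2\delta)\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-mono}]
By \eqref{main}, a body with inradius at least $r$ that is not congruent to $\Omega(r)$ has area larger than $\A(r)$. This gives the strict monotonicity and the last assertion. Formula \eqref{value} is continuous on each interval $(r_{n-2},r_n]$. As $r\downarrow r_{n-2}$, both $h$ and $\Phi(h)$ tend to $0$, so $\A(r)\to\A(r_{n-2})$. Continuity at $w/2$ follows from $B(O,r)\subset\Omega(r)\subset B(O,w-r)$.
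\end{proof}

\begin{remark}[Sharpness]\label{rem-sharp}
The area is Lipschitz for $d_{\mathcal H}$ on convex bodies of diameter $w$. Hence $|K|-|\Omega(r)|$ is also bounded above by a multiple of the distance in \eqref{main}. The linear rate is therefore optimal as soon as $\Omega(r)$ is a limit of admissible bodies not congruent to it. The polygons $\Omega(r')$ with $r'\downarrow r$ are such bodies.

For $r>r_3$ one can even keep the inradius equal to $r$. In the construction of $p_*$ replace $h$ by $h-\e$, and insert at the first maximum an interval of length $2\e$ on which $p=\delta$. The resulting body is not a Reuleaux polygon. Its vertices $P_2,P_3,P_4$ still lie on $\partial B(O,R)$ and surround $O$.
\end{remark}

\begin{remark}[Large widths on the sphere]\label{rem-polar}
Let $K\subset\mathbb S^2$ have constant width $w\in(\pi/2,\pi)$ in the sense of \cite{HW}. By that paper, this is equivalent to its polar $K^\circ=\bigcap_{x\in K}B(x,\pi/2)$ having constant width $\pi-w$. By (N), $K$ is the outer parallel body of $K^\circ$ at distance $w-\pi/2$, and the two inradii differ by this amount. The identity $|K|=2\pi-\operatorname{Per}(K^\circ)$ and the spherical Barbier formula \cite{Ar1} give
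$$
|K|=2\pi-\cot(w/2)\,\big(2\pi-|K^\circ|\big).
$$
Passing to parallel bodies does not increase $d_{\mathcal H}$. So \eqref{main} and the uniqueness statement hold for these widths too, the minimizers being the parallel bodies of the optimal polygons of width $\pi-w$.
\end{remark}

\end{document}
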